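\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\etal}{\emph{et~al.}}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1}}

\title{Fully Dynamic Conflict-Free Colorings of Disks\\ with an Optimal Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many objects must change color when a conflict-free coloring (CF-coloring) is maintained under insertions and deletions.
\begin{itemize}
\item For $n$ arbitrary disks or pseudodisks we maintain a CF-coloring with $O(\log n)$ colors, which is optimal even in the static case. The method is deterministic and, in the worst case, makes $O(\log n)$ recolorings per insertion and $O(\log^2 n)$ per deletion. The best earlier method, by de Berg and Markovic, uses $O(\log^3 n)$ colors and does not support deletions.
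\item We prove that the insertion bound is optimal. More generally, with $c$ colors the optimal number of recolorings per insertion of a disk is $\Theta(\log n/\log(2+c/\log n))$, for all $c$ between a constant multiple of $\log n$ and $\sqrt n$.
\item With polylogarithmically many recolorings per update, we also match the best known static bounds for rectangles, for objects of small union complexity, and for points with respect to rectangles. In the last case the number of colors drops from $O(\sqrt n\log^2 n)$ to $n^{o(1)}$.
\end{itemize}
\end{abstract}

\section{Introduction}

A client of a wireless network can be served if some base station within reach transmits on a frequency that no other station within reach uses. Frequencies are scarce, so one wants to guarantee this with as few of them as possible. Even \etal~\cite{elrs} and Smorodinsky~\cite{thesis} modeled the task as follows. A coloring of a set $S$ of regions in the plane is \emph{conflict-free}, or a \emph{CF-coloring}, if among the regions containing any given point, provided there are any, some color occurs exactly once. In the dual version $S$ is a set of points, and the same is required of the points inside each region from a given family.

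The static problem has been studied extensively. For $n$ disks, $O(\log n)$ colors suffice and $\Omega(\log n)$ may be needed~\cite{elrs}. Regions of union complexity $n\beta(n)$ can be colored with $O(\beta(n)\log n)$ colors~\cite{hs,smo}, and rectangles with $O(\log^2 n)$ colors~\cite{smo}. (All rectangles in this paper are axis-parallel.) For points with respect to rectangles, Keller~\cite{keller} recently obtained the bound $\exp(O(\log n/\log\log n))$.

When the objects arrive online and colors are final, $n$ colors may be needed already for points with respect to disks~\cite{chen}. It is therefore natural to permit a few \emph{recolorings} per update. Bar-Noy \etal~\cite{barnoy} did so for insertions in some special cases. De Berg \etal~\cite{intervals} introduced the fully dynamic problem and studied it for intervals. They showed that $O(1)$ recolorings per update force $\Omega(\log n/\log\log n)$ colors, and they posed the case of disks as an open problem.

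The work closest to ours is by de Berg and Markovic~\cite{bm}. They gave fully dynamic colorings for unit squares and for restricted families of rectangles. They also showed that static \emph{unimax} colorings with $\gamma(n)$ colors, in which the largest color is always the unique one, yield a CF-coloring under insertions with $O(\gamma(n)\log^2 n)$ colors and $O(\log n)$ recolorings. Their technique handles deletions only if the static coloring is assumed to support so-called weak deletions. For disks they obtain $O(\log^3 n)$ colors and insertions only. We are not aware of later improvements of these bounds.

\mypara{Our contributions.}
In Section~\ref{sec:general} we give a general technique that, under insertions, uses $O(\chi(n)\log n)$ colors whenever the objects have static proper colorings with $\chi(n)$ colors. Every CF-coloring is proper, so this removes the unimax hypothesis from the theorem of~\cite{bm} and saves at least a logarithmic factor. We then extend the technique to deletions, given a static structure that we call a robust split. In Sections~\ref{sec:disks} and~\ref{sec:sparse} we construct such splits, which gives the bounds in Table~\ref{tab}. Our main result is Theorem~\ref{thm:main}, on disks and pseudodisks.

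In Section~\ref{sec:lower} we show that $O(\log n)$ colors force $\Omega(\log n)$ recolorings per insertion or deletion of a disk, even amortized and even if all updates are known in advance. Thus our bounds for disks are optimal in the number of colors and in the cost of insertions. For deletions a factor $\log n$ remains between our upper and lower bound. Note also that in the cases where~\cite{bm} supports deletions, we use fewer colors but more recolorings per deletion.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|ll|ll}
 & \multicolumn{2}{c|}{de Berg and Markovic~\cite{bm}} & \multicolumn{2}{c}{this paper}\\
 & colors & deletion & colors & deletion\\ \hline
disks, pseudodisks & $O(\log^3 n)$ & --- & $O(\log n)$ & $O(\log^2 n)$\\
bounded-size rectangles & $O(\log^2 n)$ & $O(\log n)$ & $O(\log n)$ & $O(\log^2 n)$\\
rectangles & $O(\log^2 N\log^2 n)$ & $O(\log n)$ & $O(\log^2 n)$ & $O(\log^2 n)$\\
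union complexity $n\beta$ & $O(\beta\log^3 n)$ & --- & $O(\beta\log n)$ & $O(\beta\log^5 n)$\\
points w.r.t.\ rectangles & $O(\sqrt n\log^2 n)$ & $O(1)$ & $n^{o(1)}$ & $O(\log^6 n)$
\end{tabular}
\caption{Colors, and worst-case recolorings per deletion. Insertions cost $O(\log n)$ recolorings throughout. The earlier bound for rectangles needs coordinates from a universe of size~$N$.}
\label{tab}
\end{table}

Like~\cite{bm}, we build on the logarithmic method~\cite{bs}, and we take from~\cite{bm} the idea of migrating to a new coloring from its highest color downwards. The ideas of setting overloaded objects aside and of reinserting objects after a deletion come from Chan's dynamic convex-hull structure~\cite{chan}.

\section{A General Technique}\label{sec:general}

We treat the primal and dual versions together. There are \emph{objects} and \emph{ranges}, and a range $Q$ is identified with the set of objects incident to it. When regions are colored with respect to points, a range is thus the set of regions containing a point. For a finite set $X$ of objects we call $Q\cap X$ a \emph{trace}. The traces of size two form the \emph{Delaunay graph} of~$X$. A coloring of $X$ is \emph{proper} if no trace of size at least two is monochromatic.

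The current set $S$ is initially empty, $n$ denotes its current size, and an object that is deleted and later inserted again counts as a new object. We count recolorings and do not consider running time. Functions such as $\chi,\beta,K,\Delta$ are assumed to be at least~$1$, to be non-decreasing, and to grow by at most a constant factor when their argument doubles.

\subsection{A Subroutine: Splitting a Set of Objects}

A \emph{split} of $X$ is a partition into \emph{layers} $I_1,\dots,I_K$ and a \emph{remainder} $W$ with the following property, where $U_k:=I_{k+1}\cup\dots\cup I_K\cup W$.
\begin{description}
\item[(S)] Every range that contains two objects of $I_k$ contains an object of $U_k$.
\end{description}
The split is \emph{$\Delta$-robust} if each $x\in X$ has a set $N(x)\subseteq X$ of at most $\Delta$ objects such that the following holds, where $N(D):=\bigcup_{x\in D}N(x)$.
\begin{description}
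\item[(R)] For all $D\subseteq X$, every range that contains two objects of $I_k\setminus D$ contains an object of $(U_k\cup N(D))\setminus D$.
\end{description}
One should think of $D$ as the set of deleted objects, and of $N(x)$ as the objects to be recolored when $x$ is deleted. The next lemma is Smorodinsky's static algorithm~\cite{smo}, stopped early.

\begin{lemma}\label{lem:split}
If every subset of $X$ has a proper coloring with $\chi$ colors, then for $0<\varepsilon<1$ the set $X$ has a split with $\lceil\chi\ln(1/\varepsilon)\rceil$ layers and $|W|\le\varepsilon|X|$.
\end{lemma}
\begin{proof}
Let $I_k$ be a largest color class in a proper coloring of $X\setminus(I_1\cup\dots\cup I_{k-1})$. Property~(S) holds because the coloring is proper, and each round removes at least a fraction $1/\chi$ of the remaining objects.
\end{proof}

\subsection{An Insertion-Only Solution}

Fix an integer $b\ge4$, and assume that every set of $m$ objects has a split with at most $K(m)$ layers and a remainder of size at most $m/(2b)$. The logarithmic method would color each of its sets completely. We color only the layers of a split, and pass the remainder on to the next smaller set. This is what saves colors.

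Time is measured in \emph{ticks}. In each tick at most one object \emph{enters}, and an insertion consists of one tick in which the new object enters. To prepare for deletions we also allow the entering object to be in $S$ already, and we allow objects to be removed between ticks, as long as $|S|$ changes by at most one per tick.

The ticks are grouped into \emph{epochs}. In the first tick of an epoch we let $L\ge0$ be the smallest integer with $|S|\le8b^L$, and the epoch lasts $b^L$ ticks. Hence $L$ grows by at most one from one epoch to the next. For each \emph{level} $i=0,\dots,L$, the epoch is divided into consecutive \emph{phases} of $b^i$ ticks.

Every object of $S$ lies in one of the \emph{pools} $P_0,P_1,\dots$, which serve only for bookkeeping. It also belongs to a \emph{class}, which determines its color, and it may have a \emph{pending move} to another class. A tick proceeds as follows.
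\begin{enumerate}
\item If an object enters, move it to $P_0$ and cancel its pending move, if any.
\item If an epoch starts, determine $L$ and merge all pools $P_i$ with $i>L$ into $P_L$.
\item For each level $i$ at which a phase starts, in decreasing order of~$i$, do the following. Remove all objects from $P_i$. They form the \emph{batch} $X$ of the phase. Compute a split of~$X$, where for $i=0$ we use singleton layers and $W=\emptyset$. Add $W$ to $P_{i-1}$ and $X\setminus W$ to $P_{i+1}$. For each layer $I_k$, open an empty class with an unused color and give the objects of $I_k$ a pending move to this class. We say that the phase \emph{places} these objects.
\item The phase at level $0$ executes all its moves. A phase at level $i\ge1$ is idle during its first $b^{i-1}$ ticks. In each later tick it executes eleven of its pending moves, or all that are left, in decreasing order of~$k$.
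\end{enumerate}
An entering object thus receives a new color in the same tick. A phase is \emph{live} as long as it has a pending move or a non-empty class. After that its colors are released.

\begin{lemma}\label{lem:size}
A batch at level $i$ has at most $8b^i$ objects.
\end{lemma}
\begin{proof}
We use induction on the order in which batches are formed. For $i=L$ the claim follows from the choice of~$L$. Let $i<L$. The previous phase at level $i$ started exactly $b^i$ ticks ago. This also holds at the start of an epoch, since $L$ grows by at most one.

After Step~3 of that earlier tick, $P_0\cup\dots\cup P_i$ contained only objects from the batches just formed at levels below~$i$. There are at most $\sum_{j<i}8b^j\le\frac83b^i$ of them. Since then, this union has gained at most $b^i$ entering objects, and possibly the remainder of one batch at level $i+1$, of size at most $8b^{i+1}/(2b)=4b^i$. The claim follows from $\frac83+1+4<8$.
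\end{proof}

Since $11(b^i-b^{i-1})\ge8b^i$, every phase completes its moves before it ends. Give the class opened for layer $I_k$ at level $i$ in tick $t$ the \emph{priority} $(t,-i,k)$. Priorities are compared lexicographically.

\begin{lemma}\label{lem:priority}
The priority of the class of an object never decreases. Moreover, if the class opened for a layer $I_k$ is non-empty at the end of a tick, then all objects of $U_k\cap S$ are in classes of higher priority.
\end{lemma}
\begin{proof}
An object placed at level $i$ waits in $P_{i+1}$, which is not emptied before the placing phase has ended. It can join a batch earlier only by entering, which cancels its pending move. So an object has at most one pending move, and each move takes it to a class opened in a later tick than its present class. This proves the first claim.

The objects of $I_{k+1}\cup\dots\cup I_K$ are moved before those of~$I_k$. The objects of $W$ are placed in the same tick by phases at lower levels, and these phases end within the idle period of the phase under consideration. All these moves lead to classes of higher priority. If one of them is canceled, then the object has left $S$ or has entered in a later tick, and in the latter case it too has a class of higher priority.
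\end{proof}

\begin{lemma}\label{lem:live}
Every live phase started in the current or the previous epoch, and at most $2b+1$ phases per level are live.
\end{lemma}
\begin{proof}
Consider the objects placed by a phase at level~$i$. Unless they are removed or enter before, they stay in $P_{i+1}$ until the next phase at level $i+1$ or the next epoch starts. This takes at most $b^{i+1}$ ticks. They are then placed by phases at levels at most $i+1$. These end within another $b^{i+1}$ ticks, and within the epoch in which they start. Hence the phase is live for at most $2b^{i+1}$ ticks, and not beyond the end of the next epoch. Phases at level $i$ start at least $b^i$ ticks apart.
\end{proof}

\begin{theorem}\label{thm:insert}
Suppose that every set of $m$ objects has a proper coloring with $\chi(m)$ colors, and let $b\ge4$ be an integer. Then a CF-coloring can be maintained under insertions with $O(\chi(n)\,b\log(bn))$ colors and $O(1+\log_b n)$ recolorings per insertion in the worst case.
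\end{theorem}
\begin{proof}
Lemma~\ref{lem:split} gives splits with $O(\chi(n)\log b)$ layers. We have $L=O(1+\log_b n)$, a tick makes at most $11L+8$ moves, and Lemma~\ref{lem:live} bounds the number of colors.

Let $Q$ be a range with $Q\cap S\ne\emptyset$, and let $C$ be the class of highest priority that meets~$Q$. If $Q$ contained two objects of $C$, then by~(S) and Lemma~\ref{lem:priority} it would meet a class of higher priority. So the color of $C$ occurs exactly once in $Q\cap S$.
\end{proof}

\subsection{A Fully Dynamic Solution}

Now let $b=4$ and assume that the splits are robust. (At level~$0$ we take $N(x)=\emptyset$.) Insertions are handled as before. An object $x$ is deleted as follows.
\begin{enumerate}
\item Let $E$ be the set of objects of $S\setminus\{x\}$ that lie in $N(x)$ for some live phase whose batch contains~$x$.
\item Remove $x$ from $S$, from its pool and from its class, and cancel its pending move.
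\item For each $y\in E$, run one tick in which $y$ enters. If $E=\emptyset$, run one tick in which nothing enters.
\end{enumerate}
Lemmas~\ref{lem:size}--\ref{lem:live} were proved for such sequences of ticks. Observe that an object that enters again is not treated as deleted from its old batches, so it triggers no further work.

\begin{lemma}\label{lem:cf}
After every update the coloring is conflict-free.
\end{lemma}
\begin{proof}
Let $C$ be the class of highest priority that meets a range $Q$, and suppose that $Q$ contains two objects of~$C$. Let $C$ belong to layer $I_k$ of a phase with batch $X$, and put $D:=X\setminus S$. By~(R), the range contains an object $z\in S$ with $z\in U_k$ or $z\in N(x)$ for some $x\in D$.

In the first case $z$ is in a class of higher priority than $C$, by Lemma~\ref{lem:priority}. In the second case the phase was live when $x$ was deleted, because it is live now. Hence $z$ entered during that deletion and moved to a class opened later than $C$, and its priority has not decreased since. Both cases contradict the choice of~$C$.
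\end{proof}

\begin{theorem}\label{thm:dynamic}
Suppose that every set of $m$ objects has a $\Delta(m)$-robust split with at most $K(m)$ layers and a remainder of size at most $m/8$. Then a CF-coloring with $O(K(n)\log n)$ colors can be maintained deterministically, with $O(\log n)$ recolorings per insertion and $O(\Delta(n)\log^2 n)$ recolorings per deletion in the worst case.
\end{theorem}
\begin{proof}
An epoch with $L\ge1$ starts with $n_0>2\cdot4^L$ objects and lasts $4^L$ ticks, so $|S|$ stays between $n_0/2$ and $3n_0/2$ up to the start of the next epoch. An epoch with $L=0$ is a single tick with $|S|\le8$. Hence $|S|=O(n+1)$ throughout the current and the previous epoch. By Lemma~\ref{lem:live} there are $O(\log n)$ live phases, each with $O(K(n))$ classes. A tick makes $O(\log n)$ moves, and a deletion runs $\max(1,|E|)=O(\Delta(n)\log n)$ ticks. Correctness follows from Lemma~\ref{lem:cf}.
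\end{proof}

\section{Dynamic CF-Colorings for Disks and Rectangles}\label{sec:disks}

In this section we construct robust splits in which $\Delta$ is a constant.

\subsection{A Subroutine: Assigning Guards}

A \emph{weak support} of a set $A$ is a graph on $A$ such that, in every trace of size at least two, each object has a neighbor in that trace.

\begin{lemma}\label{lem:guards}
Let $d\ge1$ be an integer. If every $A\subseteq X$ has a weak support with at most $d|A|$ edges, then $X$ has an $O(d^2)$-robust split with $O(d)$ layers and $|W|\le|X|/8$.
\end{lemma}
\begin{proof}
We first construct a single layer. Start with $A:=X$ and repeat the following until $A$ is empty. Take a weak support of $A$ with at most $d|A|$ edges, and an object $y$ of degree at most $2d$ in it. Call the neighbors of $y$ its \emph{guards}, call $y$ \emph{regular}, and remove $y$ from~$A$. Then also remove every object that by now has been made a guard $4d$ times.

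Guards are assigned at most $2d|X|$ times in total, so at most $|X|/2$ objects are removed in the second way. Color the regular objects in reverse order of removal with $2d+1$ colors, such that each differs from its regular guards. Let $I_1$ be a largest color class. Then $|I_1|\ge|X|/(4d+2)$, and no guard of an object of $I_1$ lies in~$I_1$. If a range contains $y,y'\in I_1$ and $y$ was removed first, then $y'$ was still in $A$ at that moment. So the range contains a guard of~$y$.

Apply the same construction to $X\setminus I_1$ to obtain $I_2$, and so on, for $K:=\lceil(4d+2)\ln8\rceil$ rounds. At most $|X|/8$ objects remain, and they form~$W$. Let $N(x)$ be the set of objects that had $x$ as a guard in the round in which they joined a layer. Then $|N(x)|\le4dK$.

A range containing two objects of $I_k\setminus D$ contains a guard $x\in U_k$ of one of them, say of~$y$. Either $x\in U_k\setminus D$, or $x\in D$ and $y\in N(D)\setminus D$. This is~(R).
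\end{proof}

\begin{lemma}\label{lem:halfspace}
With respect to closed halfspaces, every finite multiset $A$ of points in $\Reals^3$ has a weak support with at most $4|A|$ edges.
\end{lemma}
\begin{proof}
Represent each vertex of the convex hull by one element of $A$, and take the edges of the hull. There are at most three edges per vertex. Join every other element to at most four vertices whose convex hull contains it.

Consider a halfspace with at least two elements of~$A$. Each non-vertex in it has a neighbor in it, by convexity. The vertices in it induce a connected subgraph of the hull, so we are done unless there is only one such vertex. That vertex is then adjacent to all non-vertices in the halfspace.
\end{proof}

\subsection{Maintaining a CF-Coloring for Disks and Pseudodisks}

The disk with center $(u,v)$ and radius $\rho$ contains the point $(x,y)$ if and only if
\[
(u^2+v^2-\rho^2)-2ux-2vy+(x^2+y^2)\le0 .
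\]
This condition is affine in $(u,v,u^2+v^2-\rho^2)$, and also in $(x,y,x^2+y^2)$. Hence Lemma~\ref{lem:halfspace} applies both to disks with respect to points and to points with respect to disks.

For pseudodisks, that is, Jordan regions in general position whose boundaries pairwise cross at most twice, we use a theorem of Raman and Ray~\cite{rr}. It implies that for any finite set $A$ of pseudodisks and any finite set of points there is a planar graph on $A$ in which the pseudodisks containing any one of the points induce a connected subgraph. Choosing one point for each trace, we get a weak support with at most $3|A|$ edges. Lemma~\ref{lem:guards} and Theorem~\ref{thm:dynamic} now give our main result.

\begin{theorem}\label{thm:main}
For disks or pseudodisks with respect to points, and for points with respect to disks, a CF-coloring with $O(\log n)$ colors can be maintained deterministically, with $O(\log n)$ recolorings per insertion and $O(\log^2 n)$ recolorings per deletion in the worst case. Here $n$ is the current number of objects.
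\end{theorem}

\subsection{Maintaining a CF-Coloring for Rectangles}

First let $A$ be a set of rectangles that meet a common vertical line. A point $(x,y)$ on or to the right of this line lies in $[x_1,x_2]\times[y_1,y_2]\in A$ if and only if $(-x_2,y_1,-y_2)\le(-x,y,-y)$ in each coordinate. Such conditions can be expressed by halfspaces, as in~\cite{pt}. After replacing coordinates by ranks, they have the form $p\le q$ for integer vectors $p,q$, which is equivalent to $\sum_{j=1}^3 4^{p_j-q_j}\le3$. The latter is linear in $(4^{p_1},4^{p_2},4^{p_3})$. Applying Lemma~\ref{lem:halfspace} once for each side of the line gives a weak support with at most $8|A|$ edges.

Call a set of rectangles \emph{simple} if it consists of groups, each meeting a common vertical line, such that rectangles from different groups are disjoint. Subsets of simple sets are simple, so Lemma~\ref{lem:guards} applies to simple sets with $d=8$.

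As in~\cite{smo}, any set of $m$ rectangles can be partitioned into $O(\log m)$ simple sets. Take a vertical line with at most half of the rectangles strictly on either side, form a group from the rectangles that meet it, and recurse on both sides. Each depth of the recursion yields one simple set. If all widths lie in $[1,w]$ for a constant $w$, then $O(1)$ simple sets suffice: assign each rectangle to a line $x=j$ that it meets, with $j$ an integer, and classify $j$ modulo $\lceil2w\rceil+1$.

Split each simple set, concatenate the lists of layers, and unite the remainders. This preserves~(R) and does not increase~$\Delta$, so Theorem~\ref{thm:dynamic} gives the following.

\begin{theorem}\label{thm:rect}
For arbitrary rectangles with respect to points, a CF-coloring with $O(\log^2 n)$ colors can be maintained with $O(\log n)$ recolorings per insertion and $O(\log^2 n)$ per deletion. If all widths lie in $[1,w]$ for a constant $w$, then $O(\log n)$ colors suffice.
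\end{theorem}

\section{A Technique for Sparse Delaunay Graphs}\label{sec:sparse}

We next show how to do without weak supports, at the price of a polylogarithmic~$\Delta$. The construction prunes objects scale by scale, as in~\cite{chan}. The count of pairs in its first step is the Clarkson--Shor argument~\cite{cs}; see also~\cite{akp}.

Call a family $\cH$ of subsets of $X$ \emph{$\beta$-sparse} if for every $A\subseteq X$ at most $\beta|A|$ two-element sets have the form $T\cap A$ with $T\in\cH$.

\begin{lemma}\label{lem:connect}
Let $|X|=m\ge2$, and let $\cH$ be a $\beta$-sparse family of at most $M$ subsets of $X$, where $\beta,M\ge1$. There are a set $Y\subseteq X$ with $|X\setminus Y|\le m/16$ and a graph $G$ on $X$ of maximum degree $O(\beta\log^2m\log(mM))$ such that, for each $T\in\cH$, all of $T\cap Y$ lies in one connected component of~$G[T]$.
\end{lemma}
\begin{proof}
Let $h:=\lceil\log_2m\rceil$ and $\lambda:=\ln(8mM)$. We construct sets $X=A_h\supseteq\dots\supseteq A_0=:Y$ and graphs $G_h,\dots,G_1$.

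Given $A_j$ with $j\ge1$, put $t:=2^j$. Let $\Gamma$ be the graph that joins two objects if they lie in a common set $T\cap A_j$ of size at most $t$, with $T\in\cH$. Form a sample $R$ by picking each object of $A_j$ independently with probability $1/t$. An edge of $\Gamma$ has the form $T\cap R$ with probability at least $t^{-2}(1-1/t)^{t-2}\ge1/(3t^2)$. By sparsity, the expected number of pairs of this form is at most $\beta m/t$. Hence $\Gamma$ has at most $3\beta mt$ edges. Obtain $A_{j-1}$ from $A_j$ by discarding the objects of degree more than $96\beta ht$ in~$\Gamma$. There are at most $m/(16h)$ of them.

Let $G_j$ contain each edge of $\Gamma[A_{j-1}]$ independently with probability $p:=\min(1,4\lambda/t)$. All expected degrees are at most $384\beta h\lambda$. By Chernoff's bound, all degrees are at most $768\beta h\lambda$ with probability at least $7/8$. Call $T\in\cH$ \emph{critical for $j$} if
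\[
|T\cap A_j|\le2^j\qquad\text{and}\qquad|T\cap A_{j-1}|>2^{j-1}.
\]
For such $T$, the set $T\cap A_{j-1}$ is a clique in $\Gamma$ of some size $s>t/2$. If $p=1$ it is connected in~$G_j$. Otherwise it is disconnected with probability at most
\[
\sum_{1\le a\le s/2}\binom sa(1-p)^{a(s-a)}\le\sum_{a\ge1}\bigl(me^{-pt/4}\bigr)^a\le\frac1{7M}.
\]
So we can fix $G_j$ such that the degree bound holds and $T\cap A_{j-1}$ is connected for every critical~$T$.

Let $G:=G_1\cup\dots\cup G_h$. The bounds on $|X\setminus Y|$ and on the degrees follow by summing over~$j$. If $|T\cap Y|\ge2$, then $|T\cap A_0|>2^0$ while $|T\cap A_h|\le2^h$, so $T$ is critical for some~$j$. Then $T\cap A_{j-1}$ is connected in $G$ and contains $T\cap Y$.
\end{proof}

We say that $\cH$ \emph{covers} the ranges on $X$ if, whenever a range $Q$ contains two objects $y,y'\in X$, there are a range $Q'$ and sets $T,T'\in\cH$ with $y\in T$, $y'\in T'$ and $Q'\cap X=T\cup T'\subseteq Q$.

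\begin{theorem}\label{thm:sparse}
Suppose that every set $X$ of $m$ objects has a proper coloring with $\chi(m)$ colors, and a $\beta(m)$-sparse family of $m^{O(1)}$ subsets that covers the ranges on~$X$. Then a CF-coloring with $O(\chi(n)\log n)$ colors can be maintained deterministically, with $O(\log n)$ recolorings per insertion and $O(\beta(n)\log^5n)$ per deletion in the worst case.
\end{theorem}
\begin{proof}
Take $Y$ and $G$ from Lemma~\ref{lem:connect}. Split $Y$ by Lemma~\ref{lem:split} with $\varepsilon=1/16$, and add $X\setminus Y$ to the remainder, which then has size at most $m/8$. Let $N(x)$ be the neighborhood of $x$ in $G$, so that $\Delta=O(\beta(m)\log^3m)$. By Theorem~\ref{thm:dynamic} it suffices to verify~(R).

Let $Q$ contain $y,y'\in I_k\setminus D$, and take $Q',T,T'$ as above. By~(S) for the split of $Y$, the range $Q'$ contains an object $z\in U_k\cap Y$, and $z\in Q$. If $z\notin D$ we are done. Otherwise assume by symmetry that $z\in T$. Then $G[T]$ contains a path from $y\notin D$ to $z\in D$. The vertex preceding the first vertex of $D$ on this path lies in $Q$ and in $N(D)\setminus D$.
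\end{proof}

\mypara{Application: Objects with Small Union Complexity.}
Consider Jordan regions of constant description complexity, any $m$ of which have union complexity at most $m\beta(m)$. Any $m$ such regions have $O(m^2)$ traces. Their Delaunay graph has $O(m\beta(m))$ edges, and they have a proper coloring with $O(\beta(m))$ colors~\cite{hs,smo}. We may therefore take for $\cH$ the family of all traces, with $Q'=Q$ and $T=T'$.

\begin{corollary}
For such regions, a CF-coloring with $O(\beta(n)\log n)$ colors can be maintained with $O(\log n)$ recolorings per insertion and $O(\beta(n)\log^5n)$ per deletion.
\end{corollary}

\mypara{Application: Points with Respect to Rectangles.}
We may assume that coordinates are distinct, since breaking ties by a symbolic perturbation only adds traces. Keller~\cite[Theorem~1.1]{keller} proved that the Delaunay graph of $m$ points with respect to rectangles has chromatic number $\exp(O(\log m/\log\log m))$. Every rectangle with at least two points contains a Delaunay edge, so this also bounds~$\chi(m)$.

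The Delaunay graph itself can be dense. We therefore cut rectangles in two, as in~\cite{ap}. Build a balanced binary tree on $X$ in $x$-order, and let $X_v$ be the set of points below node~$v$. For each left child $v$, put into $\cH$ all intersections of $X_v$ with rectangles that are unbounded to the right. For each right child, do the same with rectangles unbounded to the left. Then $|\cH|=O(m^4)$.

Let $A\subseteq X$, and suppose that a set defined at a left child $v$ meets $A$ in exactly two points, with $p$ to the left of~$q$. Among the points of $A\cap X_v$ to the right of $p$, the point $q$ is then the lowest one above $p$ or the highest one below~$p$. So $v$ contributes at most $2|A\cap X_v|$ pairs. Right children are symmetric, and hence $\cH$ is $O(\log m)$-sparse.

Finally, given two points in a rectangle $Q$, let $Q'$ be their bounding box. Its trace is the union of two sets of $\cH$, one for each child of the lowest common ancestor of the two points. Thus $\cH$ covers the ranges.

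\begin{corollary}
For points with respect to rectangles, a CF-coloring with $\exp(O(\log n/\log\log n))$ colors can be maintained with $O(\log n)$ recolorings per insertion and $O(\log^6n)$ per deletion.
\end{corollary}

\section{A Lower Bound for Disks}\label{sec:lower}

Chen \etal~\cite{chen} rule out online colorings by making each new object conflict with all earlier ones. We construct one fixed sequence of disks in which this happens on many time scales at once.

Fix integers $B\ge2$ and $H\ge1$, and let $n:=B^H$. The disks are numbered $0,\dots,n-1$, and disk $s$ is inserted at time~$s$. Write $s_1,\dots,s_H$ for the base-$B$ digits of $s$, with $s_1$ the least significant. Let $e_h(s)$ be the number obtained from $s$ by setting its $h$ lowest digits to $B-1$, so $e_0(s)=s$. For a large number $\mu$, disk $s$ has center $(\xi_s,\rho_s)$ and radius $\rho_s$, where
\[
\xi_s:=\sum_{g=1}^H s_g\,\mu^{-B^{2g-1}},\qquad \rho_s:=\mu^{2\sum_{g=1}^H s_gB^{2g}} .
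\]
All disks touch the $x$-axis. Their sizes are governed by the high digits and their positions by the low digits. Let $Z(t)$ be the set of numbers obtained from $t$ by decreasing exactly one digit.

\begin{lemma}\label{lem:geometry}
If $\mu$ is large enough, the following holds for all $t$ and all $y,z\in Z(t)$ with $y<z$. If $z$ differs from $t$ in digit $h$, then some point lies in the disks $y$ and $z$ and in no other disk $s\le e_{h-1}(z)$.
\end{lemma}
\begin{proof}
Let $y$ differ from $t$ in digit~$h'$. Since $y<z$ we have $h'\ge h$. For $s\ne y$, let $g(s)$ be the lowest digit in which $s$ and $y$ differ, and let $\delta_s:=|\xi_s-\xi_y|$. Note that $g(z)=h$. As $\mu\to\infty$,
\[
\rho_s/\delta_s^2=\Theta\bigl(\mu^{2\sigma(s)}\bigr),\qquad\text{where}\quad\sigma(s):=B^{2g(s)-1}+\sum_{g=1}^H s_gB^{2g}.
\]
The base-$B$ expansion of $\sigma(s)$ has the digits of $s$ at the even positions $2,\dots,2H$, and a single \emph{marker} $1$ at the odd position $2g(s)-1$.

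We claim that $\sigma(s)<\sigma(z)$ for all $s\le e_{h-1}(z)$ other than $y$ and~$z$. Let $f$ be the highest digit in which $s$ and $z$ differ.

Suppose that $f<h$. As $y$ and $z$ agree below digit $h$, we have $g(s)\le f<h$. The two expansions then agree above position $2h-1$, and only that of $\sigma(z)$ has its marker at this position. The claim follows.

Now suppose that $f\ge h$. Then $s_f<z_f$, because $s\le e_{h-1}(z)$. We show that $g(s)\le f$. Otherwise $s$ agrees with $y$ in all digits up to $f$, and with $z$ in all higher digits. Since $s\ne y$, the numbers $y$ and $z$ differ in a digit above $f$, which means that $h'>f$. But then $s_f=y_f=t_f\ge z_f$, a contradiction. So both markers lie below position $2f$, and the claim follows from $s_f<z_f$.

For large $\mu$ we thus have $\rho_z/\delta_z^2>2\rho_s/\delta_s^2$ for all these $s$, and also $\delta_z\le1$. Put $\eta:=\delta_z^2/\rho_z$. All radii are at least $1$, so $\eta\le\delta_z\le1$. The point $(\xi_y,\eta)$ lies in disk $s$ if and only if $\delta_s^2+\eta^2\le2\rho_s\eta$, where $\delta_y:=0$. This holds for $s=y$ because $\eta\le1$, and for $s=z$ because $\eta\le\delta_z$. It fails for the other $s$, because there $2\rho_s\eta<\delta_s^2$. Only finitely many conditions on $\mu$ arise in total.
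\end{proof}

\begin{lemma}\label{lem:count}
Suppose that after each insertion the disks have a CF-coloring with at most $c$ colors. Then the total number of recolorings is at least $n\bigl(\frac H2-\frac c{B-1}\bigr)$.
\end{lemma}
\begin{proof}
Call a pair $(y,h)$ \emph{dirty} if disk $y$ is recolored at some time in the interval $(e_{h-1}(y),e_h(y)]$. For fixed $y$ these intervals are disjoint, so there are at least as many recolorings as dirty pairs.

Fix $t$, and associate with each $y\in Z(t)$ the pair $(y,h)$, where $h$ is the decreased digit. Then $e_{h-1}(y)<t\le e_h(y)$. If the pair is not dirty, $y$ therefore has the same color at all times from $e_{h-1}(y)$ to~$t$.

Let $y<z$ be two members of $Z(t)$ whose pairs $(y,h')$ and $(z,h)$ are not dirty. We have $e_{h'-1}(y)<z\le e_{h-1}(z)<t$. By Lemma~\ref{lem:geometry}, the disks $y$ and $z$ have different colors at time $e_{h-1}(z)$, and hence also at time~$t$. So all but at most $c$ members of $Z(t)$ have dirty pairs.

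Now sum over~$t$. We have $\sum_t|Z(t)|=\sum_t\sum_h t_h=nH(B-1)/2$, and each pair $(y,h)$ is associated with at most $B-1$ values of~$t$. Hence there are at least $nH/2-nc/(B-1)$ dirty pairs.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large and $c\le\sqrt n$. There is a sequence of at most $n$ insertions of disks on which every algorithm that uses at most $c$ colors makes on average
\[
\Omega\left(\frac{\log n}{\log(2+c/\log n)}\right)
\]
recolorings per insertion. If $c$ is at least a suitable constant times $\log n$, a matching bound can be achieved in the worst case on every sequence of at most $n$ insertions.
\end{theorem}
\begin{proof}
With logarithms to base two, put $x:=2+c/\log n$, $B:=\lceil64x^2\rceil$ and $H:=\lfloor\log_Bn\rfloor$. For large $n$ we have $B\le n$, so $H\ge\log n/(2\log B)$. Moreover $(B-1)/\log B\ge\sqrt B\ge8c/\log n$, which gives $c/(B-1)\le H/4$. By Lemma~\ref{lem:count}, the $B^H$ insertions cost at least $H/4$ recolorings on average.

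For the upper bound, disks have proper colorings with four colors~\cite{smo}, so we can apply Theorem~\ref{thm:insert} with $b=\Theta(c/\log n)$.
\end{proof}

\noindent\emph{Remark.}
The sequence does not depend on the algorithm, so the lower bound also holds for randomized algorithms and for algorithms that know the future. Reversing time gives the same bound for deletions from an initial set that may be colored for free. In particular, if $O(\log n)$ colors are used, weak deletions of disks in the sense of~\cite{bm} require $\Omega(\log n)$ recolorings.

\section{Concluding Remarks}

We showed that disks and pseudodisks can be CF-colored under insertions and deletions with asymptotically as few colors as in the static case, and we determined the trade-off between colors and recolorings for insertions of disks. The same technique matches the best known static bounds for several other families.

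We did not determine the cost of deletions. For disks and $O(\log n)$ colors it lies between $\Omega(\log n)$ and $O(\log^2n)$. The extra factor in our method arises because one disk can be a guard in $\Theta(\log n)$ live phases. The live batches have total size $O(n)$, so deleting a uniformly random disk costs only $O(\log n)$ recolorings in expectation. Whether this can be achieved for every deletion remains open.

\end{document}
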